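\documentclass[reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\Cs}{\mathscr{C}}
\newcommand{\Xs}{\mathscr{X}}
\newcommand{\Ys}{\mathscr{Y}}
\newcommand{\Gs}{\mathscr{G}}
\newcommand{\Ec}{\mathcal{E}}
\newcommand{\Pc}{\mathcal{P}}
\newcommand{\Dc}{\mathcal{D}}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Eq}{Eq}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Dom}{Dom}
\DeclareMathOperator{\Cod}{Cod}

\begin{document}

\title{Fundamental group functors via iterated kernel pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Duckerts-Antoine's theorem that the higher fundamental group functors of a descent-exact homological category exist as pointwise Kan extensions and are computed by Brown--Ellis--Hopf formulae. We work in the axiomatic setting of the original theorem and include the refined formulae for protoadditive reflectors. The proof describes the denominator by iterated kernel pairs, and compares two morphisms of presentations one face at a time.
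\end{abstract}

\maketitle

\section{Introduction}

In \cite{DA}, Duckerts-Antoine extended the categorical fundamental group of \cite{Jan,DEG} to all dimensions. His setting includes semi-abelian categories, almost abelian categories and topological groups. To a suitable reflector $I$, with unit $\eta$, he attaches a Galois group $\Gs_n(A)$ for each $n$-fold extension $A$. His main theorem says that $\Gs_n$ has a pointwise right Kan extension $\pi_n$ along the codomain functor, and that
\[
\pi_n(C)\;\cong\;\Gs_n(P)\;\cong\;\frac{\Ker(\eta_{P_n})\cap\Ker^n(P)}{[P]}
\]
for every $n$-fold projective presentation $P$ of $C$. Here $[P]$ is the subobject divided out when $P$ is normalised. If $I$ is followed by a protoadditive reflector, then $\Ker(\eta_{P_n})$ and $[P]$ are replaced by their closures. We reprove these statements as Theorems \ref{kan}, \ref{hopf} and \ref{refined}.

The method can be seen in the abelianisation of groups. For a surjection $p\colon A\to B$ with kernel $K$, the kernel pair $\Eq(p)$ is $K\rtimes A$. Hence $x\in K$ lies in the denominator $[K,A]$ of Hopf's formula exactly when the pair $(1,x)$ vanishes in the abelianisation of $\Eq(p)$. For an $n$-fold extension $A$, we replace $\Eq(p)$ by the $n$-fold kernel pair $\square A$, whose elements have $2^n$ coordinates. Then
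\[
[A]=\{x\in\Ker^n(A)\mid \eta(0,\dots,0,x)=0\text{ in }I(\square A)\}.
\]
This expression treats all directions of the cube alike. With it, one computation in a groupoid shows that two morphisms of presentations which agree on a codomain face have the same image under $\Gs_n$. Any two morphisms which agree on the terminal vertex are joined by $n$ steps of this kind, and the Kan extension follows. The refined formula comes from applying the protoadditive reflector to a single monomorphism.

The higher Hopf formulae are due to Brown and Ellis \cite{BE}, and their Galois-theoretic form to Everaert, Gran and Van der Linden \cite{EGV}. The closest earlier proofs are that of \cite{DA} and Everaert's direct proof of invariance \cite{Ev10}, which concerns Birkhoff reflectors of semi-abelian categories. We take the idea of reducing to morphisms that agree on a face from \cite{DA}, where the argument is adapted from Everaert's thesis. The groupoid computation is a form of the one-dimensional Baer invariance in \cite{EGoV13}. Iterated kernel pairs underlie the \v Cech derived functors of \cite{DIP} and the higher torsors of \cite{RV}. Afsa and Van der Linden \cite{AV} recently compared \v Cech derived functors with Galois theory, for Birkhoff reflectors, by means of a spectral sequence. They also use the fact, which they trace to Bourn and Rodelo, that the Galois groupoid can be computed without normalising first.

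What we offer is the shorter route. Compared with \cite{DA}, it needs no auxiliary presentations, no initial subcategory of the comma category, and no second reading of $n$-fold extensions as $(n-1)$-fold extensions of extensions. It also avoids the tower of composite Galois structures. No result of \cite{DA} is used. In particular, we construct the higher normalisation functors that occur in the statement, quoting only basic facts on higher extensions from \cite{EGoV12,Ev14}.

\section{Galois structures and extensions}

Elements are generalised elements. We use them only to describe limits and to compare morphisms.

\subsection{Categories with a class of extensions}\label{axioms}

Let $\Cs$ be a pointed protomodular category: pullbacks along split epimorphisms exist and the split short five lemma holds. Let $\Ec$ be a class of regular epimorphisms, called \emph{extensions}. As in \cite{DA}, these are cokernels of their kernels, and we assume:
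\begin{itemize}
\item[(E1)] isomorphisms are extensions;
\item[(E2)] pullbacks of extensions exist and are extensions;
\item[(E3)] composites of extensions are extensions;
\item[(E4)] if $gf\in\Ec$, then $g\in\Ec$;
\item[(E5)] if $gf$ and the restriction $\Ker(gf)\to\Ker(g)$ of $f$ are in $\Ec$, then $f\in\Ec$;
\item[(M)] for $p\colon A\to B$ in $\Ec$, the functor $p^*$ from extensions of $B$ to extensions of $A$ is monadic.
\end{itemize}
The regular epimorphisms of a descent-exact homological category are the main example. By (E1) and (E4), split epimorphisms are extensions.

Let $\Ext(\Cs)$ be the full subcategory of the arrow category determined by $\Ec$. A morphism $(f_1,f_0)\colon a\to b$ in it is a \emph{double extension} if $f_1$, $f_0$ and the comparison $A_1\to A_0\times_{B_0}B_1$ are in $\Ec$. Double extensions form the class $\Ec^1$. The next two lemmas are standard; compare \cite{Ev10}.

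\begin{lemma}\label{split}
\emph{(a)} If $f_1,f_0\in\Ec$, then $(f_1,f_0)\colon a\to b$ is in $\Ec^1$ if and only if $\Ker(a)\to\Ker(b)$ is in $\Ec$. In particular, split epimorphisms of $\Ext(\Cs)$ are in $\Ec^1$.

\emph{(b)} Suppose that a morphism from $D\to C\xleftarrow{g}B$ to $D'\to C'\xleftarrow{g'}B'$ has its components in $\Ec$ and commutes with given sections of $g$ and $g'$. Then $D\times_CB\to D'\times_{C'}B'$ is in $\Ec$. In particular, so is $\Ker(g)\to\Ker(g')$.
\end{lemma}

\begin{proof}
(a) The morphism $\Ker(a)\to\Ker(b)$ is the restriction of the comparison to the kernels over $A_0$, and is a pullback of the comparison. Apply (E5) and (E2).

(b) By (a), $B\to C\times_{C'}B'$ is an extension. The morphisms
\[
D\times_CB\to D\times_{C'}B'\to D'\times_{C'}B'
\]
are pullbacks of this extension and of $D\to D'$, respectively.
\end{proof}

\begin{lemma}\label{inherit}
The pair $(\Ext(\Cs),\Ec^1)$ satisfies all the assumptions made on $(\Cs,\Ec)$.
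\end{lemma}

\begin{proof}
Axioms (E1)--(E3) are inherited, with pullbacks computed componentwise \cite[Proposition 1.6]{EGoV12}. Since split epimorphisms are in $\Ec^1$, protomodularity is inherited componentwise, as is the property of being the cokernel of one's kernel. For (E4) and (E5), apply the same axiom to domains, codomains and kernels, and use Lemma \ref{split}(a). For (M), descent data descend componentwise, and the result is a double extension by (E4); see \cite[Lemma 9]{Ev14}.
\end{proof}

\subsection{Galois structures}

A \emph{closed Galois structure} $\Gamma$ on $(\Cs,\Ec)$ amounts to a reflector $I\colon\Cs\to\Xs$ onto a full replete subcategory, with units $\eta_A$ in $\Ec$. The subcategory $\Xs$ is then closed under subobjects and under the limits that exist in $\Cs$. Put $RA=\Ker(\eta_A)$. We call $\Gamma$ \emph{good} if it satisfies the two remaining hypotheses of \cite{DA}:
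\begin{itemize}
\item[(P)] $I$ preserves pullbacks of split epimorphisms along extensions;
\item[(K)] the intersection $RA\cap\Ker(p)$ exists for every extension $p\colon A\to B$.
\end{itemize}
From now on $\Gamma$ is good. The projections of a kernel pair $E\rightrightarrows A$ are split epimorphisms. So by (P), $IE\rightrightarrows IA$ is an internal groupoid, and naturality of $\eta$ gives
\begin{equation}\label{groupoid}
\eta(a,b)\cdot\eta(b,c)=\eta(a,c).
\end{equation}

An extension $p\colon A\to B$ is \emph{normal} if the morphism
\[
\tau=\langle \mathrm{pr}_1,\eta\rangle\colon \Eq(p)\to A\times_{IA}I\Eq(p)
\]
to the pullback of $I\mathrm{pr}_1$ along $\eta_A$ is invertible. For any $p$, Lemma \ref{split}(a) shows that $\tau$ is an extension. Through $x\mapsto(0,x)$, its kernel is
\[
[p]=\{x\in\Ker(p)\mid\eta(0,x)=0\text{ in }I\Eq(p)\}.
\]
Thus $p$ is normal if and only if $[p]=0$. The following construction by descent is that of \cite{JK,Ev14,DE}.

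\begin{proposition}\label{normalise}
Every extension $p\colon A\to B$ factors as $p'q$, where $q\colon A\to A'$ is an extension with kernel $[p]$ and $p'$ is a normal extension. The assignment $I_1p=p'$ is a reflector of $\Ext(\Cs)$ onto the normal extensions.
\end{proposition}

\begin{proof}
Let $D=A\times_{IA}I\Eq(p)$. By \eqref{groupoid}, the rule
\[
(a',(a,\gamma))\longmapsto(a',\eta(a',a)\cdot\gamma)
\]
is a descent datum $A\times_BD\to D$ on the split epimorphism $D\to A$, and $\tau$ is a morphism of descent data from $p^*(p)$. By (M), there are an extension $p'\colon A'\to B$ and a morphism $q$ with $p'q=p$ such that $D=A\times_BA'$ and $\tau=1\times q$. Then $q\,\mathrm{pr}_2=\mathrm{pr}_2\,\tau$ is an extension, so $q$ is one by (E4). Its kernel is $[p]$.

Let $y\in[p']$. The object $D$ is the pullback of $\mathrm{pr}_1\colon\Eq(p')\to A'$ along $q$, so (P) shows that $\eta_D$ kills $(0,y)\in D$. The projection $D\to I\Eq(p)$ factors through $\eta_D$, so it also kills $(0,y)$. Both projections of $D=A\times_{IA}I\Eq(p)$ now vanish on this element, whence $y=0$. So $p'$ is normal.

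Finally, a morphism from $p$ to a normal extension $r$ sends $[p]$ into $[r]=0$. It therefore factors uniquely through $(q,1)\colon p\to p'$.
\end{proof}

The unit $(q,1)$ is a double extension. So $I_1$ defines a closed Galois structure $\Gamma_1$ on $(\Ext(\Cs),\Ec^1)$, and the kernel of its unit at $p$ is $[p]\to0$.

\begin{proposition}\label{derived}
The Galois structure $\Gamma_1$ is good.
\end{proposition}

\begin{proof}
Let $h=(h_1,h_0)\colon d\to c$ be a double extension. The morphism
\[
e\colon\Eq(d)\to D_1\times_{C_0}C_1,\qquad (y,x)\mapsto(y,h_1x),
\]
is a pullback of the comparison morphism of $h$, hence an extension. The intersection $[d]\cap\Ker(h_1)$ is $R\Eq(d)\cap\Ker(e)$, so it exists. This proves (K).

Composing $e$ with a pullback of $h_1$ shows that $\Eq(d)\to\Eq(c)$ is an extension. Let $a=d\times_cb$, where $b\to c$ is a split epimorphism. Then $I$ preserves the pullback $\Eq(a)=\Eq(d)\times_{\Eq(c)}\Eq(b)$, so $[a]=[d]\times_{[c]}[b]$. The morphism $a\to I_1d\times_{I_1c}I_1b$ is the identity on codomains. On domains it has kernel $[a]$, and it is an extension by Lemma \ref{split}(b). It is therefore the reflection of $a$, which proves (P).
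\end{proof}

\subsection{Higher extensions and presentations}

Write $n=\{0,\dots,n-1\}$. An \emph{$n$-cube} $A$ is a contravariant functor $S\mapsto A_S$ on the subsets of $n$. Put $\Dom^nA=A_n$ and $\Cod^nA=A_\emptyset$, and write $a_i\colon A_n\to A_{n\setminus\{i\}}$ for the edges at $A_n$. For $i\in n$, the cube is a morphism of $(n-1)$-cubes
\[
\delta_iA\colon\delta_i^-A\to\delta_i^+A
\]
from the face of the sets containing $i$ to the face of those not containing $i$. We write $\iota^nX$ for the cube with $X$ at the vertex $n$ and $0$ elsewhere.

A cube is an \emph{$n$-fold extension} if, for each $S\neq\emptyset$, the limit $\lim_{T\subsetneq S}A_T$ exists and the comparison from $A_S$ to it is in $\Ec$. These cubes form a category $\Ext^n_\Ec(\Cs)$. We use the following fact, valid under (E1)--(E3) \cite[Proposition 1.16]{EGoV12}: each $\delta_i$ identifies $\Ext^n_\Ec(\Cs)$ with the category of $\Ec^{n-1}$-extensions in $\Ext^{n-1}_\Ec(\Cs)$, where $\Ec^0=\Ec$ and $\Ec^n=(\Ec^{n-1})^1$. Morphisms in $\Ec^n$ have their components in $\Ec$, and their pullbacks are computed vertexwise. The functor $\Dom^n$ preserves all limits, being right adjoint to the formation of constant cubes.

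As in \cite{DA}, fix a subcategory $\Cs_\Pc$ of $\Cs$ and a class $\Pc\subseteq\Ec$ satisfying (E1)--(E3) in $\Cs_\Pc$. It is assumed that $\Cs_\Pc$ has enough $\Pc$-projective objects and that $\Ext^n_\Pc(\Cs_\Pc)$ is a subcategory of $\Ext^n_\Ec(\Cs)$. An \emph{$n$-fold presentation} of $C\in\Cs_\Pc$ is an $n$-fold $\Pc$-extension $P$ with $P_\emptyset=C$ whose other vertices are $\Pc$-projective. One exists: in order of increasing $|S|$, choose a morphism in $\Pc$ from a projective $P_S$ to $\lim_{T\subsetneq S}P_T$. This limit is an iterated pullback of comparison morphisms already chosen.

\begin{lemma}\label{lift}
Let $\Dc$ be a non-empty, downward closed family of subsets of $n$. Let $B$ be a cube in $\Cs_\Pc$ with $B_S$ projective for $S\notin\Dc$, and let $Q\in\Ext^n_\Pc(\Cs_\Pc)$. Every morphism $B|_\Dc\to Q|_\Dc$ extends to a morphism $B\to Q$.
\end{lemma}

\begin{proof}
Take a minimal $S\notin\Dc$. Lift $B_S\to\lim_{T\subsetneq S}Q_T$ to $Q_S$, add $S$ to $\Dc$, and repeat.
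\end{proof}

\subsection{Higher derived Galois structures}

For an $n$-fold extension $A$, put
\begin{align*}
KA&=\Ker^n(A)=\textstyle\bigcap_{i\in n}\Ker(a_i),\\
\square A&=\{(x_T)_{T\subseteq n}\mid x_T\in A_n,\ \ a_ix_T=a_ix_{T\cup\{i\}}\text{ for all }i,T\}.
\end{align*}
For $x\in KA$, let $\hat x\in\square A$ have coordinate $x$ at $T=n$ and $0$ elsewhere. Define
\[
[A]=\{x\in KA\mid\eta(\hat x)=0\text{ in }I(\square A)\}.
\]
These constructions are functorial in $A$. We have $[A]=RA$ for $n=0$, and for $n=1$ we recover $[p]$. Projecting $\square A$ onto its last coordinate shows that $[A]\subseteq RA_n$.

Let $E_iA$ be the $(n-1)$-fold extension $\Eq(\delta_iA)$. Sorting the coordinates according to whether $i\in T$ gives, for \emph{every} $i\in n$,
\begin{equation}\label{box}
\square A=\square(E_iA)=\Eq\bigl(\square\delta_i^-A\to\square\delta_i^+A\bigr).
\end{equation}
Moreover, $x\mapsto(0,x)$ identifies $KA$ with the kernel of the split epimorphism $K\mathrm{pr}_1\colon K(E_iA)\to K(\delta_i^-A)$. By induction, $\square A$ and $KA$ therefore exist. Under \eqref{box}, the element $\hat x$ corresponds to $\widehat{(0,x)}$, so
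\begin{equation}\label{recursion}
[A]=\{x\in\Ker(a_i)\mid(0,x)\in[E_iA]\}.
\end{equation}

\begin{lemma}\label{factor}
The morphism $x\mapsto\eta(\hat x)$ has a natural factorisation
\[
KA\xrightarrow{\ \nu_A\ }NA\xrightarrow{\ \mu_A\ }I(\square A),
\]
where $\nu_A$ is an extension and $\mu_A$ is a composite of kernels of split epimorphisms of $\Xs$. In particular, $[A]=\Ker(\nu_A)$ exists.
\end{lemma}

\begin{proof}
For $n=0$ take $\nu=\eta$ and $\mu=1$. For $n>0$, let $NA$ be the kernel of the split epimorphism $N\mathrm{pr}_1\colon N(E_{n-1}A)\to N(\delta_{n-1}^-A)$. Let $\nu_A$ and $\mu_A$ be the restrictions of $\nu_{E_{n-1}A}$ and $\mu_{E_{n-1}A}$. Then $\nu_A$ is an extension by Lemma \ref{split}(b).
\end{proof}

Iterating Proposition \ref{derived} gives good Galois structures $\Gamma_n=(\Gamma_{n-1})_1$ on $\Ext^n_\Ec(\Cs)$, where we identify $A$ with $\delta_{n-1}A$. Write $I_n$ for their reflectors and $R_n$ for the kernels of their units.

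\begin{theorem}\label{tower}
One has $R_nA=\iota^n[A]$. The morphism $KA\to K(I_nA)$ induced by the unit is naturally isomorphic to $\nu_A$.
\end{theorem}

\begin{proof}
The case $n=0$ is the definition. For $n>0$, apply Proposition \ref{normalise} to $\Gamma_{n-1}$ and $p=\delta_{n-1}A$. It shows that $R_nA$ is the morphism $[p]\to0$, where
\[
[p]=\{x\in\Ker(p)\mid(0,x)\in R_{n-1}(E_{n-1}A)\}.
\]
By induction and \eqref{recursion}, $[p]=\iota^{n-1}[A]$.

It follows that the components of $A\to I_nA$ are invertible except at the vertex $n$. Hence $KA\to K(I_nA)$ is a pullback of that component. Like $\nu_A$, it is an extension with kernel $[A]$.
\end{proof}

Thus $[A]$ is the object denoted $[A]_{\Gamma,n}$ in \cite{DA}.

\section{Fundamental group functors}

\subsection{Galois groups}

The \emph{Galois group} $\Gal_\Gamma(p,0)$ of a normal extension $p\colon A\to B$ is the group $\Ker(I\mathrm{pr}_1)\cap\Ker(I\mathrm{pr}_2)$ of automorphisms of $0$ in the groupoid $I\Eq(p)$. Since $\tau$ is invertible, $x\mapsto\eta(0,x)$ identifies $\Ker(p)$ with $\Ker(I\mathrm{pr}_1)$. As $I\mathrm{pr}_2\,\eta(0,x)=\eta(x)$, we obtain Janelidze's natural isomorphism \cite{Jan}
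\begin{equation}\label{gal}
\Gal_\Gamma(p,0)\cong RA\cap\Ker(p).
\end{equation}
For $n\geq1$, the functor considered in \cite{DA} is
\[
\Gs_n(A)=\Dom^{n-1}\Gal_{\Gamma_{n-1}}(\delta_{n-1}I_nA,0).
\]

\begin{lemma}\label{galois}
$\Gs_n(A)$ is naturally a subobject of $NA$, and its inverse image under $\nu_A$ is $[\delta_{n-1}^-A]\cap KA$.
\end{lemma}

\begin{proof}
Consider first the factorisation $p=p'q$ of Proposition \ref{normalise}. Since $[p]\subseteq RA$, the unit $\eta_A$ factors through $q$, hence through $\eta_{A'}q$. So $q^{-1}(RA')=RA$. By \eqref{gal}, the inverse image of $\Gal_\Gamma(p',0)$ under $q$ is $RA\cap\Ker(p)$.

Now apply this to $\Gamma_{n-1}$ and $p=\delta_{n-1}A$, and then apply $\Dom^{n-1}$. By \eqref{gal} and Theorem \ref{tower}, $\Gs_n(A)$ is a subobject of $K(I_nA)\cong NA$. Its inverse image is $[\delta^-_{n-1}A]\cap\Ker(a_{n-1})=[\delta^-_{n-1}A]\cap KA$.
\end{proof}

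In particular, $\Gs_n(A)$ is an internal group in $\Xs$.

\begin{lemma}\label{projective}
If all vertices of $D\in\Ext^n_\Pc(\Cs_\Pc)$ are projective, then $[D]=RD_n\cap KD$.
\end{lemma}

\begin{proof}
We know that $[D]\subseteq RD_n\cap KD$, with equality for $n=0$. Let $n>0$ and $d=\delta_{n-1}D$. Lemma \ref{lift}, applied to the cube $B$ for which $\delta_{n-1}B$ is the identity of $\delta^+_{n-1}D$, gives a section $s$ of $d$. Let $x\in RD_n\cap KD$. By induction $x\in[\delta^-_{n-1}D]$. The morphism $\langle sd,1\rangle\colon\delta^-_{n-1}D\to E_{n-1}D$ sends $x$ to $(0,x)$. So $(0,x)\in[E_{n-1}D]$, and $x\in[D]$ by \eqref{recursion}.
\end{proof}

Let $P$ be an $n$-fold presentation and put $ZP=RP_n\cap KP$. Every face $\delta_i^-P$ has projective vertices, so
\begin{equation}\label{cycles}
ZP=[\delta_i^-P]\cap KP\qquad\text{for every }i\in n.
\end{equation}
By Lemma \ref{galois} and (E2), $\nu_P$ restricts to an extension
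\begin{equation}\label{quotient}
ZP\longrightarrow\Gs_n(P)\qquad\text{with kernel }[P].
\end{equation}

\subsection{The functors $\pi_n$ as Kan extensions}

\begin{proposition}\label{baer}
Let $f,g\colon P\to Q$ be morphisms in $\Ext^n_\Pc(\Cs_\Pc)$, where $P$ is an $n$-fold presentation. If $f_\emptyset=g_\emptyset$, then $\Gs_n(f)=\Gs_n(g)$.
\end{proposition}

\begin{proof}
Suppose first that $f$ and $g$ agree on a face $\delta_i^+P$. They then give morphisms
\[
\langle f,f\rangle,\ \langle f,g\rangle\colon\delta_i^-P\to E_iQ.
\]
Let $x\in ZP$, and put $u=\widehat{f_nx}$ and $v=\widehat{g_nx}$ in $\square\delta_i^-Q$. By \eqref{cycles}, $x\in[\delta_i^-P]$, so both morphisms send $x$ into $[E_iQ]$. In view of \eqref{box}, this says that $\eta(u,u)=0=\eta(u,v)$ in the groupoid $I(\square Q)$. Hence, by \eqref{groupoid},
\[
\eta(0,v)=\eta(0,u)\cdot\eta(u,v)=\eta(0,u)\cdot\eta(u,u)=\eta(0,u).
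\]
That is, $\mu_Q\nu_Qg_nx=\mu_Q\nu_Qf_nx$. Since $\mu_Q$ is a monomorphism and \eqref{quotient} is an epimorphism, $\Gs_n(f)=\Gs_n(g)$.

In general, we construct $h^0,\dots,h^n\colon P\to Q$ such that $h^i$ agrees with $g$ on the subsets of $\{0,\dots,i-1\}$. Take $h^0=f$. Given $h^i$, prescribe
\[
h^{i+1}_S=\begin{cases}h^i_S&\text{if }i\notin S,\\ g_S&\text{if }S\subseteq\{0,\dots,i\}.\end{cases}
\]
Both families of sets are downward closed, and the two rules agree on their intersection. So Lemma \ref{lift} completes $h^{i+1}$ to a morphism $P\to Q$. It agrees with $h^i$ on $\delta_i^+P$, whence $\Gs_n(h^{i+1})=\Gs_n(h^i)$. Finally, $h^n=g$.
\end{proof}

\begin{theorem}\label{kan}
For $n\geq1$, the pointwise right Kan extension $\pi_n^{\Gamma}$ of $\Gs_n$ along $\Cod^n\colon\Ext^n_\Pc(\Cs_\Pc)\to\Cs_\Pc$ exists. For every $n$-fold presentation $P$ of $C$, one has $\pi_n^{\Gamma}(C)\cong\Gs_n(P)$.
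\end{theorem}

\begin{proof}
Let $(Q,c\colon C\to Q_\emptyset)$ be an object of $C\downarrow\Cod^n$. Lemma \ref{lift} gives $f\colon P\to Q$ with $f_\emptyset=c$. By Proposition \ref{baer}, $\lambda_{(Q,c)}=\Gs_n(f)$ is independent of the choice of $f$. These morphisms therefore form a cone with vertex $\Gs_n(P)$, and $\lambda_{(P,1)}=1$. Any cone $l$ satisfies $l_{(Q,c)}=\lambda_{(Q,c)}\,l_{(P,1)}$, so it factors uniquely through $\lambda$.
\end{proof}

This argument shows that the limit is preserved by every functor. So it makes no difference whether the values are regarded as objects of $\Xs$ or as internal (abelian) groups in $\Xs$.

\subsection{The functors $\pi_n$ as satellites}

The description as satellites, which goes back to \cite{GV}, also follows. The argument for it in \cite{DA} tacitly uses $\Pc$-extensions with zero codomain. We make that assumption explicit; it is needed only in this subsection.

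\begin{corollary}
Suppose that $\Cs_\Pc$ contains $0$ and the zero morphisms between its objects, and that $X\to0$ is in $\Pc$ for all $X\in\Cs_\Pc$. Then $\pi_n^\Gamma$ is the pointwise right Kan extension of $\Ker^n\circ I_n$ along $\Cod^n$.
\end{corollary}

\begin{proof}
By Theorem \ref{tower}, $\Ker^n\circ I_n\cong N$. Let $l$ be a cone on $N$ over $C\downarrow\Cod^n$, let $P$ be an $n$-fold presentation of $C$, and put $Y=\iota^nP_n$. Here $x\mapsto\hat x$ is a split monomorphism $P_n\to\square Y$, so $[Y]=RP_n$ and $NY=IP_n$. The zero endomorphism of $Y$ forces $l_Y=0$. The canonical morphism $P\to Y$ then shows that $NP\to IP_n$ kills $l_P$. So the pullback of $l_P$ along $\nu_P$ lands in $ZP$. Since extensions are strong epimorphisms, $l_P$ factors uniquely through $\Gs_n(P)$. Every object of the comma category receives a morphism from $(P,1)$, so this factorisation is a morphism of cones.
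\end{proof}

\subsection{Hopf formulae}

\begin{theorem}\label{hopf}
For $n\geq1$ and every $n$-fold presentation $P$ of $C$,
\[
\pi_n^\Gamma(C)\cong\Gs_n(P)\cong\frac{RP_n\cap\Ker^n(P)}{[P]}.
\]
\end{theorem}

\begin{proof}
Combine Theorem \ref{kan} with \eqref{quotient}.
\end{proof}

Now let $F\colon\Xs\to\Ys$ be a second reflector, with units $\theta$ in $\Ec$. Assume that it is \emph{protoadditive} \cite{EG}, that is, it preserves kernels of split epimorphisms. Then $F$ preserves any pullback $D\times_CB$ of a split epimorphism $B\to C$. Indeed, the comparison $F(D\times_CB)\to FD\times_{FC}FB$ is a morphism of split epimorphisms over $FD$ which is invertible on kernels, so the split short five lemma applies. Hence the Galois structure $\Gamma''$ given by $FI$ satisfies (P). We assume (K) for $\Gamma''$, as is necessary for its Galois groups to exist. It is automatic when $\Cs$ has finite limits.

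If $M$ is the kernel of an extension $X\to X'$, its \emph{closure} $\overline{M}_X$ is the kernel of the composite $X\to X'\to FIX'$.

\begin{theorem}\label{refined}
For $n\geq1$ and every $n$-fold presentation $P$ of $C$,
\[
\pi_n^{\Gamma''}(C)\cong\frac{\overline{(RP_n)}_{P_n}\cap\Ker^n(P)}{\overline{[P]}_{\Ker^n(P)}},
\]
where $R$ and $[-]$ are taken with respect to $\Gamma$.
\end{theorem}

\begin{proof}
Apply Theorem \ref{hopf} to $\Gamma''$. The kernel of $P_n\to FIP_n$ is $\overline{(RP_n)}_{P_n}$ by definition, which gives the numerator. The denominator is the kernel of
\[
\theta_{I(\square P)}\,\mu_P\,\nu_P=F(\mu_P)\,\theta_{NP}\,\nu_P.
\]
By Lemma \ref{factor} and protoadditivity, $F(\mu_P)$ is a monomorphism. So the denominator is $\Ker(\theta_{NP}\nu_P)$. As $\nu_P$ is an extension with kernel $[P]$ and $NP\in\Xs$, this is $\overline{[P]}_{KP}$.
\end{proof}

\section{Examples}

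We recall two of the special cases treated in \cite{DA}.

\subsection{Groups}

For the abelianisation of groups, $RP_n=[P_n,P_n]$. By \cite{EGV},
\[
[P]=\prod_{S\subseteq n}\Bigl[\,\bigcap_{i\in S}\Ker(p_i),\ \bigcap_{i\notin S}\Ker(p_i)\Bigr].
\]
Theorem \ref{hopf} thus identifies $\pi_n(C)$ with the Brown--Ellis quotient for $H_{n+1}(C,\mathbb{Z})$.

\subsection{Torsion theories}

Let $\Cs$ be descent-exact homological, let $I$ be the identity, and let $F$ be the reflector of a torsion theory with radical $t$. Assume that $F$ is protoadditive. Then $RP_n=0$ and $[P]=0$, and Theorem \ref{refined} reads
\[
\pi_n^{\Gamma''}(C)\cong\frac{t(P_n)\cap\Ker^n(P)}{t(\Ker^n(P))}.
\]

\begin{thebibliography}{99}

\bibitem{AV} F.~Afsa and T.~Van der Linden, \emph{Higher \v Cech derived functors via Galois theory}, arXiv:2610.32507 (2026).

\bibitem{BE} R.~Brown and G.~J.~Ellis, \emph{Hopf formulae for the higher homology of a group}, Bull. London Math. Soc. \textbf{20} (1988).

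\bibitem{DIP} G.~Donadze, N.~Inassaridze and T.~Porter, \emph{$n$-Fold \v Cech derived functors and generalised Hopf type formulas}, K-Theory \textbf{35} (2005).

\bibitem{DA} M.~Duckerts-Antoine, \emph{Fundamental group functors in descent-exact homological categories}, arXiv:1604.03287 (2016).

\bibitem{DE} M.~Duckerts-Antoine and T.~Everaert, \emph{A classification theorem for normal extensions}, arXiv:1604.02604 (2016).

\bibitem{DEG} M.~Duckerts-Antoine, T.~Everaert and M.~Gran, \emph{A description of the fundamental group in terms of commutators and closure operators}, J. Pure Appl. Algebra \textbf{216} (2012).

\bibitem{Ev10} T.~Everaert, \emph{Higher central extensions and Hopf formulae}, J. Algebra \textbf{324} (2010).

\bibitem{Ev14} T.~Everaert, \emph{Higher central extensions in Mal'tsev categories}, Appl. Categ. Structures \textbf{22} (2014).

\bibitem{EGoV12} T.~Everaert, J.~Goedecke and T.~Van der Linden, \emph{Resolutions, higher extensions and the relative Mal'tsev axiom}, J. Algebra \textbf{371} (2012).

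\bibitem{EGoV13} T.~Everaert, J.~Goedecke and T.~Van der Linden, \emph{The fundamental group functor as a Kan extension}, Cah. Topol. G\'eom. Diff\'er. Cat\'eg. \textbf{54} (2013).

\bibitem{EG} T.~Everaert and M.~Gran, \emph{Protoadditive functors, derived torsion theories and homology}, J. Pure Appl. Algebra \textbf{219} (2015).

\bibitem{EGV} T.~Everaert, M.~Gran and T.~Van der Linden, \emph{Higher Hopf formulae for homology via Galois theory}, Adv. Math. \textbf{217} (2008).

\bibitem{GV} J.~Goedecke and T.~Van der Linden, \emph{On satellites in semi-abelian categories: homology without projectives}, Math. Proc. Cambridge Philos. Soc. \textbf{147} (2009).

\bibitem{Jan} G.~Janelidze, \emph{Galois groups, abstract commutators, and Hopf formula}, Appl. Categ. Structures \textbf{16} (2008).

\bibitem{JK} G.~Janelidze and G.~M.~Kelly, \emph{The reflectiveness of covering morphisms in algebra and geometry}, Theory Appl. Categ. \textbf{3} (1997).

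\bibitem{RV} D.~Rodelo and T.~Van der Linden, \emph{Higher central extensions and cohomology}, Adv. Math. \textbf{287} (2016).

\end{thebibliography}

\end{document}
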